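\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Serre{\mathbb{S}}
\def\D{\mathcal{D}}
\def\h{\mathcal{H}}
\def\sli{\mathcal{P}}
\def\Conv{\mathcal{C}}
\def\bi{\mathbf{i}}
\def\kk{\mathbf{k}}
\def\tshift{\overline{\tau}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ToSt}{ToSt}
\DeclareMathOperator{\ToSS}{ToSS}
\DeclareMathOperator{\Sth}{Stgon}
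\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\modu}{mod}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Topology of total stability spaces]{Topology of total stability spaces and critical points of the global dimension function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu and Zhang identified the space $\ToSt(Q)/[2]$ of total stability conditions of a Dynkin quiver $Q$ with a moduli space of stable polygons. We determine this space: for $Q$ of rank $n\ge2$ it is diffeomorphic to $\GL_2^+(\RR)\times\RR^{2n-4}$. An explicit flow, built from the Serre functor, strictly decreases the global dimension function $\gldim$ and contracts $\ToSt(Q)/\CC$ to the Gepner point.

Qiu conjectured that the Gepner point is the only critical point of $\gldim$ on the whole stability space. We prove this in the ranges $\gldim<1$ and $\gldim>2-4/h$, where $h$ is the Coxeter number, and show that the sublevel sets in these ranges are contractible. The full conjecture is false: $\gldim$ has local minima of value $1$ exactly in the simply-laced types $D_n$ $(n\ge5)$, $E_6$, $E_7$ and $E_8$.

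\vskip .3cm
{\parindent=0pt \it Key words: stability conditions, Dynkin quiver, global dimension, Gepner point, convex polygon}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Total stability}
Let $Q$ be a Dynkin quiver with $n$ vertices and Coxeter number $h$. Let $\Stab(Q)$ be Bridgeland's manifold \cite{B} of stability conditions on $\D=\D^b(\kk Q)$. A stability condition is \emph{totally (semi)stable} when all indecomposable objects are (semi)stable. We write $\ToSt(Q)\subset\ToSS(Q)$ for the two resulting subspaces. The main theorem of Qiu--Zhang \cite[Thm.~1]{QZ1} is an isomorphism
\begin{equation}\label{eq:QZ}
  \ToSt(Q)/[2]\cong\Sth(Q).
\end{equation}
Here $\Sth(Q)$ consists of the convex $h$-gons, up to translation, that satisfy certain linear relations and inequalities depending on the type of $Q$. In types $D$ and $E$ the polygons carry punctures or cores. The inequalities are not linear, and \eqref{eq:QZ} does not tell us the topology of either side. In type $E$ it does not even make clear that they are connected.

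\subsection{Global dimension as a Morse function}
The global dimension function of Ikeda--Qiu \cite{IQ} is
\[
  \gldim\sigma=\sup\{\phi_2-\phi_1\mid\Hom(\sli(\phi_1),\sli(\phi_2))\ne0\},\qquad\sigma=(Z,\sli).
\]
Put $\Stab_{<s}(Q)=\{\sigma\mid\gldim\sigma<s\}$. By \cite{Q2}, we have $\ToSt(Q)=\Stab_{<1}(Q)$. Moreover the minimum of $\gldim$ is $1-2/h$, and it is attained exactly on the $\CC$-orbit of the Gepner point $\sigma_G$ of \cite{KST}. The following conjecture is due to Qiu.

\begin{conjecture}\label{conj}\
\begin{enumerate}
\item[(i)] \textup{(\cite{Q2,Q3}, \cite[\S1.5]{QZ1})} The Gepner point is the only critical point of $\gldim$ on $\Stab(Q)/\CC$, so that $\gldim$ induces a contracting flow.
\item[(ii)] \textup{(\cite[Conj.~6.1]{Q2})} For each $s>1-2/h$, the space $\Stab_{<s}(Q)/\CC$ contracts to the Gepner point.
\end{enumerate}
\end{conjecture}

In \cite[\S1.5]{QZ1}, statement (i) is split into a part outside $\ToSt(Q)$ and a part inside it. The outside part is proved in type $A$ in \cite{Q3}, and was expected to extend to types $D$ and $E$. The inside part is singled out in \cite{QZ1} as the harder one, already in type $A$.

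\subsection{Summary of notations and results}
Unless stated otherwise, $Q$ is simply-laced and $n\ge2$. We write $\Serre$ for the Serre functor. Critical points of the non-smooth function $\gldim$ are defined in Section~\ref{sec:crit}; every local minimum is one.

Our first theorem identifies the space \eqref{eq:QZ} and proves the inside part of the conjecture.

\begin{thm}\label{thm:1}
Let $Q$ be a Dynkin quiver of rank $n\ge2$.
\begin{enumerate}
\item There are diffeomorphisms
\[
  \Sth(Q)\cong\ToSt(Q)/[2]\cong\GL_2^+(\RR)\times\RR^{2n-4},\qquad\ToSt(Q)\cong\RR^{2n}.
\]
\item For $1-2/h<s\le1$, the space $\Stab_{<s}(Q)/\CC$ is diffeomorphic to $\RR^{2n-2}$.
\item The Gepner point is the only critical point of $\gldim$ on $\ToSt(Q)/\CC$.
\item The equation
\begin{equation}\label{eq:flow}
  \frac{dZ}{dt}=e^{\bi\pi\gldim\sigma}\,Z\circ\Serre^{-1}
\end{equation}
defines a flow on $\ToSt(Q)/\CC$ for all $t\ge0$. It fixes the Gepner point and strictly decreases $\gldim$ along every other trajectory. As $t\to\infty$ it gives a strong deformation retraction onto the Gepner point.
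\end{enumerate}
\end{thm}

The proof is uniform in the type and covers the non-simply-laced cases (Remark~\ref{rem:fold}). The outside part of the conjecture, on the other hand, is false.

\begin{thm}\label{thm:2}
The following are equivalent.
\begin{enumerate}
\item[(a)] $Q$ is of type $A_n$ or $D_4$.
\item[(b)] $\ToSt(Q)$ is dense in $\ToSS(Q)$.
\item[(c)] $\gldim$ has no local minimum of value $1$.
\end{enumerate}
In particular, Conjecture~\ref{conj}\textup{(i)} fails in types $D_n$ $(n\ge5)$, $E_6$, $E_7$ and $E_8$.
\end{thm}

Such failures are confined to a bounded range of values.

\begin{thm}\label{thm:3}
Let $s>2-4/h$. Then $\gldim$ has no critical point of value $s$, and $\Stab_{<s}(Q)$ and $\Stab_{<s}(Q)/\CC$ are contractible.
\end{thm}

\subsection{Connection to earlier works}
Smoothing a polygon by averaging, and analysing the result with finite Fourier series, is classical \cite{Sch}. Galashin--Karp--Lam \cite{GKL} used the exponential of a cyclic shift to prove that the totally nonnegative Grassmannian is a ball, and the proof of Theorem~\ref{thm:1} is in that spirit. The additional point here is to multiply the shift by a phase. The flow then preserves a lower bound on angles, and such bounds are what $\gldim$ measures.

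On the way we describe total stability without reference to the type (Proposition~\ref{pp:iso}). This is a triangulated counterpart of the criterion of Diaz--Gilbert--Kinser \cite{DGK} for module categories. For Euclidean quivers, the projectivised space of totally semistable conditions was contracted in \cite{QZ2} by linear interpolation.

Theorem~\ref{thm:2} is related to Reineke's problem of finding a slope function $\theta/r$ for which all indecomposable modules are stable. Such a function exists if $r$ may be chosen freely \cite{CQZ}, and in type $A$ it exists for every $r$ \cite{Kin}. For $r=\dim$, Marczinzik \cite{Mar} found by computer a counterexample in type $E_7$, and unpublished computer counterexamples of Juteau in types $D$ and $E$ are reported in \cite{HH}. We need an open set of bad denominators $r$, and we obtain one from a single inequality in type $D_5$.

Theorem~\ref{thm:3} follows the strategy of \cite{Q3}, which is to flow down along $\gldim$. We use silting objects to build the vector field, so no surface model is needed.

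\subsection{Further studies}
By Theorems~\ref{thm:1} and~\ref{thm:3}, Conjecture~\ref{conj}(ii) holds in every simply-laced type whenever $s\notin(1,2-4/h]$. In type $A$ the range $s>1$ follows from \cite[Thm.~1]{Q3} and \cite{QW}, so Theorem~\ref{thm:1} completes the proof of (ii) in that type.

We do not settle (ii) for $1<s\le2-4/h$ in types $D$ and $E$. The local minima that we construct are not strict. They rule out any flow that strictly decreases $\gldim$ away from the Gepner point, but they do not contradict (ii).

\section{Preliminaries}

\subsection{Dynkin categories}
The field $\kk$ is algebraically closed. We use the following facts from \cite{Hap}. The category $\D$ does not depend on the orientation of $Q$. Its AR quiver is $\ZZ Q$, and it has $nh/2$ indecomposable objects up to shift. If $X\not\cong Y$ are indecomposable and $\Hom(X,Y)\ne0$, then there is a path from $X$ to $Y$ in the AR quiver. With $\tshift=\tau^{-1}$ we have
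\[
  \Serre=\tau[1],\qquad\tshift^{\,h}X\cong X[2],\qquad\Hom(X,Y)\cong\Hom(Y,\Serre X)^*.
\]

Put $V=\Hom(K\D,\CC)$ and $\zeta=e^{2\pi\bi/h}$, and define
\[
  T\colon V\to V,\qquad TZ=Z\circ\tshift .
\]
This is a Coxeter transformation. So $T^h=1$, the number $1$ is not an eigenvalue, and $\zeta$, $\zeta^{-1}$ are simple eigenvalues \cite[\S\S3.16--3.19]{Hum}.

Every heart $\h$ of a bounded t-structure on $\D$ is a length category with $n$ simple objects $S_1,\dots,S_n$. The corresponding silting object has indecomposable summands $M_1,\dots,M_n$, and $\Hom(M_i,S_j[k])$ equals $\kk$ if $i=j$ and $k=0$, and vanishes otherwise \cite{KV,KY}. Writing $\chi$ for the Euler form, we get
\begin{equation}\label{eq:mult}
  \chi(M_i,X)=\dim\Hom(M_i,X)=[X:S_i]\qquad\text{for }X\in\h.
\end{equation}

\subsection{Stability conditions}\label{sec:stab}
Our conventions are those of \cite{B}. A semistable object $X$ has a phase $\phi(X)$, with $Z(X)\in\RR_{>0}e^{\bi\pi\phi(X)}$. The map $\sigma\mapsto Z$ is a local homeomorphism $\Stab(Q)\to V$, so we regard tangent vectors as elements of $V$. The extreme Harder--Narasimhan phases $\phi^\pm(X)$ depend continuously on $\sigma$.

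Fix a heart $\h$ and $t\in\RR$. The stability conditions with $\h=\sli(t,t+1)$ form an open subset of $\Stab(Q)$, which we call the \emph{chart} of $(\h,t)$. The numbers $e^{-\bi\pi t}Z(S_i)$ identify it with a product of $n$ open upper half planes, and the $S_i$ are stable throughout it (cf.\ \cite[Prop.~5.3]{B}).

We also use the following results.
\begin{itemize}
\item $\gldim$ is continuous and invariant under the $\CC$-action \cite{IQ}.
\item $\sigma\in\ToSS(Q)$ if and only if $\gldim\sigma\le1$, and $\sigma\in\ToSt(Q)$ if and only if $\gldim\sigma<1$ \cite[Prop.~3.5]{Q2}.
\item The minimum of $\gldim$ is $g:=1-2/h$, attained exactly on $\CC\cdot\sigma_G$. The central charge of $\sigma_G$ satisfies $TZ_G=\zeta Z_G$ \cite[Thm.~4.7]{Q2}.
\item $\Stab(Q)$ is contractible \cite{QW}.
\end{itemize}
We write $\psi(X)$ for the $\sigma_G$-phase of an indecomposable object $X$. For indecomposable $X$ and $Y$,
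\begin{equation}\label{eq:psi}
  \Hom(X,Y)\ne0\quad\Longrightarrow\quad0\le\psi(Y)-\psi(X)\le g.
\end{equation}

Let $\sigma\in\ToSS(Q)$. Then phases increase weakly along arrows of the AR quiver, and strictly if $\sigma\in\ToSt(Q)$. If $A,B$ are indecomposable with $\Hom(A,B)\ne0$, then Serre duality gives $\phi(B)\le\phi(\Serre A)$. Since $\Hom(A,\Serre A)\ne0$, we get (cf.\ \cite[Thm.~3.7]{QZ1})
\begin{equation}\label{eq:gldim}
  \gldim\sigma=1-\min_{X}\big(\phi(\tshift X)-\phi(X)\big),
\end{equation}
where $X$ runs over the indecomposable objects.

\subsection{Critical points}\label{sec:crit}
For $W\in V$ and a $\sigma$-semistable object $X$, put
\[
  \rho_W(X)=\Im\frac{W(X)}{Z(X)}.
\]
This is the derivative of $\arg Z(X)$ in the direction $W$.

\begin{definition}
An \emph{extremal pair} for $\sigma$ is a pair $(A,B)$ of semistable indecomposable objects with $\Hom(A,B)\ne0$ and $\phi(B)-\phi(A)=\gldim\sigma$. A \emph{descent vector} at $\sigma$ is a vector $W$ with $\rho_W(A)>\rho_W(B)$ for all extremal pairs $(A,B)$. We call $\sigma$ \emph{critical} if it has no descent vector.
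\end{definition}

Up to simultaneous shift there are finitely many pairs of indecomposable objects with a non-zero morphism between them. So extremal pairs exist.

\begin{lemma}\label{lem:descent}\
\begin{enumerate}
\item For $\sigma'$ close to $\sigma$, every $\sigma'$-semistable indecomposable object is $\sigma$-semistable, and every extremal pair for $\sigma'$ is extremal for $\sigma$.
\item Let $\sigma_t$ be a $C^1$ path with velocity $W_t$. Suppose that $\rho_{W_t}(A)-\rho_{W_t}(B)\ge c$ for all $t$ and all extremal pairs for $\sigma_t$. Then $\gldim\sigma_t+ct/\pi$ is non-increasing.
\end{enumerate}
In particular, every local minimum of $\gldim$ is critical.
\end{lemma}
\begin{proof}
The conditions $\phi^+(X)>\phi^-(X)$ and $\phi^+(B)-\phi^+(A)<\gldim\sigma$ are open in $\sigma$, and only finitely many of them are involved. This gives (1).

By (1), for $t'>t$ close to $t$, the value $\gldim\sigma_{t'}$ is the $\sigma_{t'}$-phase difference of a pair that is extremal for $\sigma_t$. So the upper right Dini derivative of the continuous function $\gldim\sigma_t$ is at most $-c/\pi$. This gives (2). The same argument shows that $\gldim$ strictly decreases in the direction of a descent vector.
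\end{proof}

\section{Prototype: a flow on convex polygons}

In this section $h\ge3$ is any integer. Up to translation, an $h$-gon is given by its edge vectors, that is, by a point of
\[
  \Pi=\Big\{z=(z_j)\in\CC^{\ZZ/h}\ \Big|\ \sum_jz_j=0\Big\}.
\]
Let $T$ act on $\Pi$ by $(Tz)_j=z_{j+1}$. For $0\le\alpha<2\pi/h$, let $\Pi_\alpha\subset\Pi$ be the open set where all $z_j$ are non-zero and the \emph{turning angles} $\vartheta_j=\Arg(z_{j+1}/z_j)$ satisfy
\[
  \alpha<\vartheta_j<\pi,\qquad\sum_j\vartheta_j=2\pi.
\]
Thus $\Pi_0$ is the space of positively convex $h$-gons of \cite{QZ1}. The upper bound on the angles is automatic in the following sense.

\begin{lemma}\label{lem:pi}
Let $z\in\Pi$ have non-zero edges. Suppose that there are real numbers $\vartheta_j>\alpha$ with $\vartheta_j\equiv\arg(z_{j+1}/z_j)$ modulo $2\pi$ and $\sum_j\vartheta_j=2\pi$. Then $z\in\Pi_\alpha$.
\end{lemma}
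\begin{proof}
Suppose that some $\vartheta_j\ge\pi$. Then the directions of the edges lie in a closed arc of length at most $\pi$. Since $h\ge3$, one of them lies in the interior of the arc. This contradicts $\sum_jz_j=0$.
\end{proof}

\subsection{The twisted shift}
\begin{proposition}\label{pp:inv}
For $0\le\alpha<2\pi/h$ and $t\ge0$, the map $\exp(te^{-\bi\alpha}T)$ sends $\Pi_\alpha$ into itself.
\end{proposition}
\begin{proof}
Let $z\in\Pi_\alpha$. Choose arguments $\omega_j$ of $z_j$, for $j\in\ZZ$, with $\omega_{j+1}-\omega_j=\vartheta_j$. For $u>0$ put
\[
  z'_j=z_j+ue^{-\bi\alpha}z_{j+1}.
\]
The two summands have arguments $\omega_j<\omega_{j+1}-\alpha<\omega_j+\pi$. So $z'_j$ is non-zero and has an argument $\omega_j'$ with
\[
  \omega_j<\omega'_j<\omega_{j+1}-\alpha.
\]
Hence $\omega'_{j+1}-\omega'_j>\alpha$ and $\omega'_{j+h}=\omega'_j+2\pi$. By Lemma~\ref{lem:pi}, the map $1+ue^{-\bi\alpha}T$ preserves $\Pi_\alpha$.

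The exponential is a limit of powers of such maps, so it sends $\Pi_\alpha$ into the closure $\overline{\Pi_\alpha}$. It is a linear automorphism of $\Pi$, so the image lies in the interior of $\overline{\Pi_\alpha}$.

Let $z$ be a point of this interior. The function $q_j=\Im(e^{-\bi\alpha}\overline{z_j}z_{j+1})$ is non-negative on $\overline{\Pi_\alpha}$. As $h\ge3$, the map $z\mapsto(z_j,z_{j+1})$ from $\Pi$ to $\CC^2$ is surjective. So $q_j$ takes negative values arbitrarily close to each of its zeros, and therefore $q_j(z)>0$ for all $j$. Thus $z$ has non-zero edges and its turning angles differ from $\alpha$. By continuity they lie in $[\alpha,\pi]$ and add up to $2\pi$. Lemma~\ref{lem:pi} gives $z\in\Pi_\alpha$.
\end{proof}

\subsection{The first Fourier coefficients}
Put $\hat z_m=\frac1h\sum_jz_j\zeta^{-mj}$, so that $z_j=\sum_m\hat z_m\zeta^{mj}$ and $\hat z_0=0$.

\begin{lemma}\label{lem:fourier}
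If $z\in\Pi_0$, then $|\hat z_1|>|\hat z_{-1}|$.
\end{lemma}
\begin{proof}
For $\gamma\in\RR$ put $y_j=\Im(e^{-\bi\gamma}z_j)$. The set $J=\{j\mid y_j>0\}$ is a non-empty proper cyclic interval. Choose $\beta,c\in\RR$ such that $\cos(2\pi j/h-\beta)-c$ is positive on $J$ and negative off $J$. Since $\sum_jy_j=0$, we have
\[
  h\Re(e^{\bi\beta}\hat y_1)=\sum_jy_j\big(\cos(2\pi j/h-\beta)-c\big)>0.
\]
So $2\bi\hat y_1=e^{-\bi\gamma}\hat z_1-e^{\bi\gamma}\overline{\hat z_{-1}}$ is non-zero for every $\gamma$. Hence $|\hat z_1|\ne|\hat z_{-1}|$.

By Proposition~\ref{pp:inv}, the polygon $w=e^{-t\cos(2\pi/h)}\exp(tT)z$ lies in $\Pi_0$ for all $t\ge0$. We have $|\hat w_{\pm1}|=|\hat z_{\pm1}|$, and the other coefficients of $w$ tend to $0$ as $t\to\infty$. Therefore
\[
  0<\Im(\overline{w_j}w_{j+1})\longrightarrow\big(|\hat z_1|^2-|\hat z_{-1}|^2\big)\sin(2\pi/h),
\]
which proves the lemma.
\end{proof}

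\section{$\ToSt$ of any Dynkin type}

\subsection{A description by convexity alone}
Let $Z\in V$ and let $X$ be indecomposable. Since $1$ is not an eigenvalue of $T$, the vectors $z_j=Z(\tshift^{\,j}X)$ form a polygon $z(X)\in\Pi$. The map $Z\mapsto z(X)$ commutes with $T$. For $0\le\alpha<2\pi/h$ define
\[
  \Conv_\alpha=\{Z\in V\mid z(X)\in\Pi_\alpha\text{ for all indecomposable }X\}.
\]
This set is open and $\CC^*$-invariant, and it contains $Z_G$. For $Z\in\Conv_0$ put
\[
  \vartheta(X)=\Arg\frac{Z(\tshift X)}{Z(X)},\qquad\alpha(Z)=\min_X\vartheta(X)\in(0,2\pi/h].
\]

Let $V'$ be the sum of the eigenspaces of $T$ with eigenvalues other than $\zeta^{\pm1}$. Every $Z\in V$ can be written uniquely as
\begin{equation}\label{eq:ab}
  Z=a(Z)Z_G+b(Z)\overline{Z_G}+Z',\qquad Z'\in V'.
\end{equation}
The polygon $z(X)$ has $\hat z_1=a(Z)Z_G(X)$ and $\hat z_{-1}=b(Z)\overline{Z_G(X)}$. So Lemma~\ref{lem:fourier} and Proposition~\ref{pp:inv} give
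\begin{equation}\label{eq:two}
  |a|>|b|\ \text{ on }\Conv_0,\qquad\exp(te^{-\bi\alpha}T)\,\Conv_\alpha\subset\Conv_\alpha\ \text{ for }t\ge0.
\end{equation}

We need the following standard fact.

\begin{lemma}\label{lem:cell}
Let $L_t$ be a linear flow on $\RR^N$ whose generator has only eigenvalues with negative real part. Let $U$ be an open neighbourhood of $0$ with $L_tU\subset U$ for all $t\ge0$. Then $U$ is diffeomorphic to $\RR^N$.
\end{lemma}
\begin{proof}
Multiply the generating vector field by a positive smooth function on $U$, equal to $1$ near $0$, so that it becomes complete on $U$. Let $F_t$ be the resulting flow. The closure of a forward orbit of $L_t$ in $U$ is a compact subset of $U$, so all orbits of $F_t$ converge to $0$. The two flows agree on a forward invariant neighbourhood of $0$. Hence $L_{-t}F_t(x)$ is independent of $t$ for $t\gg0$, locally uniformly in $x$. This defines a smooth map $U\to\RR^N$, with smooth inverse $y\mapsto F_{-t}L_t(y)$ for $t\gg0$.
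\end{proof}

\begin{proposition}\label{pp:cell}\
\begin{enumerate}
\item $\Conv_0$ is diffeomorphic to $\GL_2^+(\RR)\times\RR^{2n-4}$.
\item For $0\le\alpha<2\pi/h$, the space $\Conv_\alpha/\CC^*$ is diffeomorphic to $\RR^{2n-2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $\GL_2^+(\RR)$ consists of the maps $w\mapsto aw+b\overline w$ with $|a|>|b|$. It acts on $V$ by composition and preserves both $\Conv_0$ and $V'$. By \eqref{eq:ab} and \eqref{eq:two}, the action gives a diffeomorphism
\[
  \GL_2^+(\RR)\times\Sigma\cong\Conv_0,\qquad\Sigma=\{Z'\in V'\mid Z_G+Z'\in\Conv_0\}.
\]
By \eqref{eq:two} with $\alpha=0$, the open set $\Sigma\ni0$ is forward invariant under $\exp(t(T-\zeta))$. The eigenvalues of $T-\zeta$ on $V'$ have negative real part. So $\Sigma\cong\RR^{2n-4}$ by Lemma~\ref{lem:cell}. This proves (1). Since $\CC^*\backslash\GL_2^+(\RR)$ is an open disc, it also proves (2) for $\alpha=0$.

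Now let $\alpha>0$. Normalising $a(Z)=1$ identifies $\Conv_\alpha/\CC^*$ with an open neighbourhood of $0$ in $\CC\overline{Z_G}\oplus V'$. By \eqref{eq:two}, it is forward invariant under $\exp(te^{-\bi\alpha}(T-\zeta))$. For $0<\alpha\le2\pi/h$ and $2\le m\le h-1$ we have
\begin{equation}\label{eq:gap}
  \Re\big(e^{-\bi\alpha}(\zeta^m-\zeta)\big)=\cos(2\pi m/h-\alpha)-\cos(2\pi/h-\alpha)<0.
\end{equation}
So Lemma~\ref{lem:cell} applies again.
\end{proof}

\begin{proposition}\label{pp:iso}
The map $\sigma\mapsto Z$ is an isomorphism of complex manifolds $\ToSt(Q)/[2]\cong\Conv_0$, and
\[
  \gldim\sigma=1-\alpha(Z)/\pi.
\]
\end{proposition}
\begin{proof}
Let $\sigma\in\ToSt(Q)$. The numbers $\pi(\phi(\tshift X)-\phi(X))$ are positive, and $h$ consecutive ones along a $\tau$-orbit add up to $2\pi$. By Lemma~\ref{lem:pi}, we have $Z\in\Conv_0$ and these numbers are the angles $\vartheta(X)$ (cf.\ \cite[Prop.~3.6]{QZ1}). The formula for $\gldim$ is then \eqref{eq:gldim}.

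Along an arrow $X\to Y$ of the AR quiver we have $0<\phi(Y)-\phi(X)<1$. The AR quiver is connected, so $Z$ determines $\sigma$ up to an even shift. Thus $\ToSt(Q)/[2]\to\Conv_0$ is an open embedding.

Its image is also closed in $\Conv_0$. Indeed, let $\sigma_k\in\ToSt(Q)$ have central charges $Z_k\to Z\in\Conv_0$. After applying even shifts and passing to a subsequence, the phase functions of the $\sigma_k$ converge to a function $\phi$ on indecomposable objects. It satisfies
\[
  Z(X)\in\RR_{>0}e^{\bi\pi\phi(X)},\qquad\phi(X[1])=\phi(X)+1,\qquad\Hom(X,Y)\ne0\Rightarrow\phi(X)\le\phi(Y).
\]
Let $\sli(t)$ be the additive closure of the objects $X$ with $\phi(X)=t$. Decomposition into indecomposable summands provides Harder--Narasimhan filtrations, and the support property holds by finiteness. So $\sigma=(Z,\sli)$ lies in $\ToSS(Q)$. By continuity $\phi(\tshift X)-\phi(X)=\vartheta(X)/\pi>0$. Hence $\gldim\sigma<1$ by \eqref{eq:gldim}, and $\sigma\in\ToSt(Q)$.

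Finally, $\Conv_0$ is connected by Proposition~\ref{pp:cell}. So the embedding is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}\,\textup{(1), (2)}]
By Proposition~\ref{pp:iso}, we have $\Stab_{<s}(Q)/\CC\cong\Conv_\alpha/\CC^*$ for $\alpha=\pi(1-s)$. So Proposition~\ref{pp:cell} and \eqref{eq:QZ} give (2) and the first statement of (1). The $\CC$-action joins $\sigma$ to $\sigma[2]$. Hence $\ToSt(Q)$ is a connected infinite cyclic covering of $\Conv_0\cong S^1\times\RR^{2n-1}$, and so it is diffeomorphic to $\RR^{2n}$.
\end{proof}

\subsection{Descent vectors}
\begin{proof}[Proof of Theorem~\ref{thm:1}\,\textup{(3)}]
The Gepner point is a minimum, so it is critical. Let $\sigma\in\ToSt(Q)$ lie outside $\CC\cdot\sigma_G$. Then $\alpha:=\alpha(Z)<2\pi/h$.

If $(A,B)$ is extremal, then $\Hom(B,\Serre A)\ne0$, and the stable objects $B$ and $\Serre A$ have the same phase. So they are isomorphic. The extremal pairs are therefore the pairs $(\tshift X,X[1])$ with $\vartheta(X)=\alpha$.

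Fix such an $X$. The average of $\vartheta$ over its $\tau$-orbit is $2\pi/h>\alpha$. So there is a least $\ell\in\{1,\dots,h-1\}$ with $\vartheta(\tshift^{\,\ell}X)>\alpha$. Put $W_k=e^{-\bi k\alpha}T^kZ$. For $1\le k\le\ell$ we have
\[
  \rho_{W_k}(X)=0,\qquad
  \rho_{W_k}(\tshift X)=\Big|\frac{Z(\tshift^{\,k+1}X)}{Z(\tshift X)}\Big|\sin\big(\vartheta(\tshift^{\,k}X)-\alpha\big).
\]
The last expression vanishes for $k<\ell$ and is positive for $k=\ell$. Thus, for small $\eta>0$, the vector $W=\sum_{k=1}^{h-1}\eta^kW_k$ satisfies $\rho_W(\tshift X)>\rho_W(X[1])$. There are finitely many $X$ up to shift, so $W$ is a descent vector once $\eta$ is small enough.
\end{proof}

\subsection{The contracting flow}
\begin{proof}[Proof of Theorem~\ref{thm:1}\,\textup{(4)}]
We have $Z\circ\Serre^{-1}=-TZ$. By Proposition~\ref{pp:iso}, equation \eqref{eq:flow} reads
\[
  \frac{dZ}{dt}=e^{-\bi\alpha(Z)}\,TZ,\qquad Z\in\Conv_0.
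\]
The right hand side is locally Lipschitz and $\CC^*$-equivariant. Let $Z_t$ be a solution and put $\alpha_t=\alpha(Z_t)$. Then
\begin{equation}\label{eq:sol}
  Z_t=\exp(u_tT)Z_0,\qquad u_t=\int_0^te^{-\bi\alpha_x}\,dx.
\end{equation}
In particular, a trajectory either stays in $\CC^*Z_G$ or never meets it.

{\bf Step~1}: \emph{monotonicity.} Put $\lambda(X)=|Z_t(\tshift X)/Z_t(X)|$. Then
\[
  \frac{d}{dt}\vartheta(X)=\lambda(\tshift X)\sin\big(\vartheta(\tshift X)-\alpha_t\big)-\lambda(X)\sin\big(\vartheta(X)-\alpha_t\big).
\]
If $\vartheta(X)=\alpha_t$, this is non-negative, and it is positive when $\vartheta(\tshift X)>\alpha_t$. The function $\alpha_t$ is the minimum of finitely many $C^1$ functions, so its right derivative is non-negative. Hence $\alpha_t$ is non-decreasing.

Suppose that $\alpha_t$ equals a constant $\alpha<2\pi/h$ on an interval $[t_0,t_1]$ with $t_0<t_1$. At time $t_1$ there is an $X$ with $\vartheta(X)=\alpha<\vartheta(\tshift X)$. Then $\vartheta(X)$ has positive derivative at $t_1$. So $\vartheta(X)<\alpha$ just before $t_1$, which is absurd. Thus $\alpha_t$ strictly increases off $\CC^*Z_G$, that is, $\gldim$ strictly decreases.

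{\bf Step~2}: \emph{existence for all $t\ge0$.} Suppose that a maximal solution ends at a finite time $t_*$. As $t\to t_*$, we have $\alpha_t\to\alpha_*\in(0,2\pi/h]$. By \eqref{eq:sol}, $Z_t$ tends to some $Z_*\in V$ with $a(Z_*)\ne0$. So $Z_*$ does not vanish on a whole $\tau$-orbit.

Suppose that $Z_*$ vanishes on some indecomposable object. Then we can choose $X$ with $Z_*(X)=0\ne Z_*(\tshift X)$. The differential equation gives
\[
  Z_t(X)=-(t_*-t)\big(e^{-\bi\alpha_*}Z_*(\tshift X)+o(1)\big).
\]
So $\vartheta(X)$ tends to $\pi+\alpha_*$ modulo $2\pi$. This is impossible, because $\vartheta(X)\in(0,\pi)$ and $0<\alpha_*<\pi$.

Hence all polygons of $Z_*$ have non-zero edges. Their turning angles are at least $\alpha(Z_0)>0$ and add up to $2\pi$. By Lemma~\ref{lem:pi} we get $Z_*\in\Conv_0$, contradicting maximality.

{\bf Step~3}: \emph{convergence.} We have $\alpha_t\in[\alpha(Z_0),2\pi/h]$. By \eqref{eq:gap}, there is $c>0$, depending only on a positive lower bound for $\alpha(Z_0)$, such that
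\[
  \Re\big(u_t(\zeta^m-\zeta)\big)\le-ct\qquad\text{for }2\le m\le h-1.
\]
By \eqref{eq:sol}, it follows that $Z_t/a(Z_t)\to Z_G$, locally uniformly in $Z_0$. So the flow extends continuously to $t=\infty$, and the extension is a strong deformation retraction.
\end{proof}

\begin{remark}\label{rem:fold}
In \cite{QZ1}, a non-simply-laced quiver is a simply-laced one together with an automorphism $\iota$, and its stability conditions are the $\iota$-invariant ones. The operator $T$ commutes with $\iota$. The point $\sigma_G$ is $\iota$-invariant, since $\iota$ has finite order and preserves the free orbit $\CC\cdot\sigma_G$. So all constructions of this section restrict to the subspace $V^\iota$. This proves Theorem~\ref{thm:1} in types $B_n$, $C_n$, $F_4$ and $G_2$, with $n=\dim V^\iota$.
\end{remark}

\section{Local minima of value one}

A stability condition with $\gldim\sigma=1$ is a local minimum exactly when it is not in the closure of $\ToSt(Q)$. So conditions (b) and (c) of Theorem~\ref{thm:2} are equivalent.

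\subsection{Reduction to slope functions}
Call $\sigma$ \emph{flat} if the image of $Z$ lies in a real line.

\begin{lemma}\label{lem:nonflat}
If $\sigma\in\ToSS(Q)$ is not flat, then it lies in the closure of $\ToSt(Q)$.
\end{lemma}
\begin{proof}
Put $\vartheta(X)=\pi(\phi(\tshift X)-\phi(X))\ge0$. We first show that $\vartheta(X)<\pi$. Otherwise $Y=\tshift X$ satisfies $\phi(\Serre Y)\le\phi(Y)$. By Serre duality, every indecomposable $E$ with $\Hom(Y,E)\ne0$ then has phase $\phi(Y)$. We may choose the orientation of $Q$ so that $Y$ is the only simple projective module. Then these objects $E$ include all indecomposable projectives, so they span $K\D$. This contradicts the assumption that $\sigma$ is not flat.

Now replace $Z$ by $(1+uT)Z$ with $u>0$ small, and use the notation in the proof of Proposition~\ref{pp:inv} with $\alpha=0$. We have $\omega_j\le\omega_j'\le\omega_{j+1}$, and both inequalities are strict if $\vartheta_j>0$. So the new angle $\omega'_{j+1}-\omega'_j$ lies in $[0,\pi)$, and it is positive if $\vartheta_j>0$ or $\vartheta_{j+1}>0$. Each polygon has at least one positive angle. Hence $(1+uT)^hZ\in\Conv_0$ for all small $u>0$.

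By Proposition~\ref{pp:iso}, this is the central charge of some $\sigma_u\in\ToSt(Q)$. For both $\sigma$ and $\sigma_u$, the phase differences along arrows of the AR quiver lie in $[0,1)$. So, after suitable even shifts, the phases and masses of indecomposable objects for $\sigma_u$ converge to those for $\sigma$ as $u\to0$. Thus $\sigma_u\to\sigma$.
\end{proof}

For an orientation $Q'$ of our diagram, consider the chart of $(\modu\kk Q',0)$. Write the central charge on it as
\[
  Z=-\theta+\bi r,\qquad\theta\in\RR^n,\quad r\in\RR^n_{>0}.
\]
The phase of a semistable module is an increasing function of its slope $\mu=\theta/r$. So a point of the chart is totally (semi)stable if and only if every indecomposable module is $\mu$-(semi)stable. In that case we call $\mu$ totally (semi)stable. Let $\sigma_r$ be the point with $\theta=0$. It is flat and $\gldim\sigma_r=1$.

Conversely, let $\sigma\in\ToSS(Q)$ be flat. After acting by $\CC$, all phases lie in $\frac12+\ZZ$. The indecomposable objects of positive phase are closed under successors in $\ZZ Q$. So the first such objects in the $\tau$-orbits form a section, and the heart is $\modu\kk Q'$ for some orientation $Q'$. Thus $\sigma=\sigma_r$ for some $Q'$ and $r$.

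\subsection{Types containing $D_5$}
We denote a dimension vector by the list of its composition factors. For instance, $\mu(23)=(\theta_2+\theta_3)/(r_2+r_3)$.

\begin{proposition}\label{pp:D5}
Suppose that $Q'$ contains the full subquiver with arrows
\[
  1\to2\to3,\qquad4\to3,\qquad3\to5.
\]
If $\mu=\theta/r$ is totally stable, then
\begin{equation}\label{eq:D5}
  1+\frac{r_5}{r_1+r_2+r_3+r_4}<\Big(1+\frac{r_3}{r_2}\Big)\Big(1+\frac{r_3}{r_4}\Big).
\end{equation}
\end{proposition}
\begin{proof}
The indecomposable modules $35$ and $23$ have submodules $5$ and $3$ respectively. So $\mu(5)<\mu(3)<\mu(2)$. After an increasing affine change of $\mu$, we may assume that $\mu(3)=0$ and $\mu(2)=1$. Then $\theta_5<0$.

The indecomposable module $234$ has submodule $34$ with quotient $2$. So $\mu(34)<1$, which means that
\[
  \mu(4)<\kappa:=1+r_3/r_4.
\]
The indecomposable module $1234$ has quotient $4$, so $\mu(1234)<\kappa$. Put $R=r_1+r_2+r_3+r_4$. Since $\theta_5<0$, we get
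\[
  \mu(12345)<\frac{\kappa R}{R+r_5}.
\]

Finally, consider the following representation of dimension vector $(1,2,2,1,1)$. The arrow $2\to3$ is the identity of $\kk^2$. The image of $1\to2$, the image of $4\to3$ and the kernel of $3\to5$ are three distinct lines in $\kk^2$. Its endomorphisms are scalars, so it is indecomposable. The third line, placed at the vertices $2$ and $3$, is a submodule of dimension vector $23$, with quotient $12345$. Therefore
\[
  \frac{r_2}{r_2+r_3}=\mu(23)<\mu(12345)<\frac{\kappa R}{R+r_5},
\]
which is \eqref{eq:D5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}, \textup{(c)$\Rightarrow$(a)}]
Every simply-laced Dynkin diagram other than $A_n$ and $D_4$ contains $D_5$. So it has an orientation $Q'$ as in Proposition~\ref{pp:D5}. Choose $r$ with
\[
  (r_1,r_2,r_3,r_4,r_5)=(1,1,1,1,13).
\]
The left hand side of \eqref{eq:D5} is $17/4$ and the right hand side is $4$. So \eqref{eq:D5} fails for all nearby $r$ as well. Hence a neighbourhood of $\sigma_r$ in the chart contains no totally stable point. On this neighbourhood $\gldim\ge1=\gldim\sigma_r$, so $\sigma_r$ is a local minimum.
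\end{proof}

\subsection{Types $A_n$ and $D_4$}
\begin{proof}[Proof of Theorem~\ref{thm:2}, \textup{(a)$\Rightarrow$(b)}]
By Lemma~\ref{lem:nonflat}, we only need to treat the points $\sigma_r$. It is enough to find, for each $Q'$ and each $r$, a non-constant totally semistable slope $\theta/r$. Indeed, the central charges $-\epsilon\theta+\bi r$ then give non-flat points of $\ToSS(Q)$ that tend to $\sigma_r$ as $\epsilon\to0$.

In type $A_n$, Kinser \cite[Cor.~1.16]{Kin} proves that a totally stable slope $\theta/r$ exists for every orientation and every $r$. It is non-constant because $n\ge2$.

In type $D_4$, let $0$ be the central vertex. Duality reverses the arrows and replaces $\theta$ by $-\theta$, so there are two orientations to consider. It suffices to make $\mu$ weakly increasing along the arrows of the AR quiver. We use that the slope of an extension lies between the slopes of its two ends.

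\emph{The orientation $1,2,3\to0$.} The arrows of the AR quiver are
\[
  0\to0i\to00123\to0jk\to0123\to i,\qquad\{i,j,k\}=\{1,2,3\}.
\]
So it suffices that $\mu(0i)\le\mu(0jk)\le\mu(i)$ for all $i$. We may assume that $r_1\ge r_2,r_3$. Then $(\theta_0,\theta_1,\theta_2,\theta_3)=(-2,0,1,1)$ works.

\emph{The orientation $1,2\to0\to3$.} With $\{i,j\}=\{1,2\}$, the arrows of the AR quiver are
\[
  3\to03\to0\to00123\to0123\to012,\qquad03\to0i3\to00123\to0j\to012\to i.
\]
So it suffices that $\mu(3)\le\mu(0)\le\mu(0123)$ and $\mu(0i3)\le\mu(0j)\le\mu(i)$. Here $(\theta_0,\theta_1,\theta_2,\theta_3)=(0,r_1,r_2,-r_1-r_2)$ works.
\end{proof}

\section{Large values via silting objects}

Recall that $g=1-2/h$, so that $2-4/h=2g$. We compare the phases of $\sigma$ with the Gepner phases $\psi$. The idea is to lower all phases, at a speed that grows exponentially with the difference between the two.

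\subsection{Uniform descent vectors}
\begin{proposition}\label{pp:W}
Let $2g<s_0\le s_1$. There is a constant $C$ such that every $\sigma$ with $s_0\le\gldim\sigma\le s_1$ admits a vector $W\in V$ with the following properties.
\begin{enumerate}
\item $|W(X)|\le C|Z(X)|$ for all semistable indecomposable objects $X$.
\item $\rho_W(A)-\rho_W(B)\ge1$ for all extremal pairs $(A,B)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a semistable indecomposable object $X$ put $\delta(X)=\phi(X)-\psi(X)$. This is invariant under shift. Let $\delta_0$ be the minimum of $\delta$. By \eqref{eq:psi}, an extremal pair satisfies
\begin{equation}\label{eq:jump}
  \delta(B)-\delta(A)\ge s_0-g.
\end{equation}

Consider the graph whose vertices are the semistable indecomposable objects up to shift, with an edge whenever there is a non-zero morphism. These objects generate $\D$, and $\D$ is not an orthogonal direct sum. So the graph is connected. It has at most $nh/2$ vertices, and $\delta$ changes by at most $s_1$ along an edge. Hence
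\begin{equation}\label{eq:osc}
  0\le\delta(X)-\delta_0\le nhs_1/2.
\end{equation}

Choose an integer $N\ge4$ with $2/N<s_0-2g$. Then choose $L>0$ with
\begin{equation}\label{eq:L}
  \sin^2(\pi/N)\,e^{L(s_0-2g-2/N)}\ge N+1.
\end{equation}
For $t\in\RR$, let $S_{t,i}$ be the simple objects of the heart $\h_t=\sli(t,t+1]$, and let $M_{t,i}$ be the dual silting summands. Put $y_{t,i}=\Im(e^{-\bi\pi t}Z(S_{t,i}))\ge0$, and define
\[
  W=\sum_{t\in(\frac1N\ZZ)/\ZZ}\ \sum_{i=1}^ne^{L(t-\psi(M_{t,i})-\delta_0)}\,y_{t,i}\,e^{\bi\pi t}\,\chi(M_{t,i},-).
\]
Replacing $t$ by $t+1$ shifts $S_{t,i}$ and $M_{t,i}$ by $[1]$ and leaves each summand unchanged. So $W$ is well defined.

Let $X$ be a semistable indecomposable object of phase $\phi$. Take the representatives $t$ in $[\phi-1,\phi)$, so that $X\in\h_t$. Put $x_t=\pi(\phi-t)\in(0,\pi]$. By \eqref{eq:mult}, the numbers $y_{t,i}\,\chi(M_{t,i},X)$ are non-negative, and their sum over $i$ is $|Z(X)|\sin x_t$. Therefore
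\[
  \frac{W(X)}{Z(X)}=\sum_tE_t\,e^{-\bi x_t}\sin x_t,\qquad\rho_W(X)=-\sum_tE_t\sin^2x_t,
\]
where $E_t$ is a weighted average of the numbers $e^{L(t-\psi(M_{t,i})-\delta_0)}$ over those $i$ with $\Hom(M_{t,i},X)\ne0$. For such $i$, \eqref{eq:psi} gives
\[
  \delta(X)-(\phi-t)\le t-\psi(M_{t,i})\le\delta(X)+g.
\]
The upper bound yields
\begin{equation}\label{eq:up}
  |W(X)/Z(X)|\le Ne^{L(\delta(X)+g-\delta_0)}.
\end{equation}
The lower bound, applied to the term with $1/N\le\phi-t<2/N$, yields
\begin{equation}\label{eq:low}
  -\rho_W(X)\ge\sin^2(\pi/N)\,e^{L(\delta(X)-2/N-\delta_0)}.
\end{equation}

By \eqref{eq:osc} and \eqref{eq:up}, property (1) holds with $C=Ne^{L(nhs_1/2+g)}$. For an extremal pair, apply \eqref{eq:up} to $A$ and \eqref{eq:low} to $B$. With \eqref{eq:jump} and \eqref{eq:L}, this gives
\[
  \rho_W(A)-\rho_W(B)\ge e^{L(\delta(A)+g-\delta_0)}\Big(\sin^2(\pi/N)\,e^{L(s_0-2g-2/N)}-N\Big)\ge1.\qedhere
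\]
\end{proof}

\subsection{Contractibility}
\begin{proof}[Proof of Theorem~\ref{thm:3}]
Proposition~\ref{pp:W} shows that there is no critical point of value greater than $2g$.

Let $f\colon S^k\to\Stab_{<s}(Q)$ be continuous. Since $\Stab(Q)$ is contractible, $f$ extends to a map $F$ from the ball $B^{k+1}$ to $\Stab(Q)$. Choose $s_0$ with $2g<s_0<s$, and choose $s_1\ge s_0$ bounding $\gldim\circ F$. Let $\mathcal R$ be the closed set where $s_0\le\gldim\le s_1$.

{\bf Step~1}: \emph{a vector field.} Let $\sigma\in\mathcal R$. By Lemma~\ref{lem:descent}(1), the vector $W$ of Proposition~\ref{pp:W} keeps its two properties on a neighbourhood of $\sigma$, if we replace $C$ by $2C$ and $1$ by $1/2$. Both properties are convex in $W$. Patch these vectors with a partition of unity, using the zero vector on the complement of $\mathcal R$. We obtain a smooth vector field $v$ on $\Stab(Q)$ such that:
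\begin{itemize}
\item $|v(X)|\le2C|Z(X)|$ for all semistable indecomposable objects $X$;
\item for all extremal pairs, $\rho_v(A)-\rho_v(B)$ is non-negative, and it is at least $1/2$ on $\mathcal R$.
\end{itemize}

{\bf Step~2}: \emph{completeness.} For any $\sigma$, the phases of semistable objects take at most $nh/2$ values modulo $\ZZ$. So some $t\in\RR$ has distance at least $1/(nh)$ from all of them, and $\sigma$ lies in the chart of $(\h_t,t)$. The simple objects $S_{t,i}$ are stable throughout this chart. So, along a trajectory of $v$ in the chart, each $\log Z(S_{t,i})$ moves with speed at most $2C$. Hence the trajectory from $\sigma$ stays in a compact subset of the chart for time $\pi/(4Cnh)$. This time does not depend on $\sigma$, so $v$ is complete.

{\bf Step~3}: \emph{conclusion.} By Lemma~\ref{lem:descent}(2), the flow of $v$ never increases $\gldim$, and inside $\mathcal R$ it decreases $\gldim$ at rate at least $1/(2\pi)$. After time $2\pi(s_1-s_0)$, the image of $F$ lies in $\{\gldim\le s_0\}\subset\Stab_{<s}(Q)$. Meanwhile the image of $f$ has stayed in $\Stab_{<s}(Q)$. So $f$ is null-homotopic in $\Stab_{<s}(Q)$.

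Thus $\Stab_{<s}(Q)$ is a non-empty, weakly contractible manifold, and hence it is contractible. It is a principal $\CC$-bundle over $\Stab_{<s}(Q)/\CC$, so the quotient is contractible too.
\end{proof}

\end{document}
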